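\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\F{\mathcal F}
\def\G{\mathcal G}
\def\BG{{\rm B}\Gamma}
\def\id{{\rm id}}

\title{Typical foliations from surgery diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Calegari's theorem that every closed orientable $3$--manifold carries a $C^1$ codimension one foliation whose leaves have contractible holonomy covers, and is therefore a $\BG$. The foliation is written down from a surgery diagram, using one parabolic matrix and some rotations. No Baire category argument or Pixton action is needed. In a final section, which the short proof does not use, we combine the construction with Herman's theorem to make the foliation $C^\infty$. This answers the question left open by Calegari.
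\end{abstract}

\maketitle

\section{Acknowledgements}

The $C^1$ theorem is Calegari's \cite{Cal}. So is the general plan: suspend an action of a free group, reglue along a leaf, and spin around Reeb components. His paper also uses $PSL(2,\R)$, for the $C^0$ case, and points out that Herman's theorem allows smooth spinning.

Surgery by twisting an annulus, and the use of Reeb components to foliate surgered manifolds, go back to Lickorish \cite{Li1,Li2}. Surgery along a closed curve in a leaf is familiar from the work of Goodman and Fried on Anosov flows \cite{Go,Fr}. Proving faithfulness from a leading coefficient is a standard device; see for instance \cite{Sh}. In section~\ref{flat}, splitting a boundary holonomy into conjugates of rotations is an idea from Thurston's existence theory \cite{Th}, and the shortest word argument is of the kind found in \cite{Gh,KKM}.

\section{Typical foliations}

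Let $\F$ be a foliation of a $3$--manifold by surfaces. Sliding a small transversal around loops in a leaf $\lambda$ gives the \emph{holonomy} homomorphism from $\pi_1(\lambda)$ to the group of germs of homeomorphisms of $(\R,0)$. Its kernel determines the \emph{holonomy cover} of $\lambda$.

\begin{defn}
We call $\F$ \emph{typical} if all the holonomy covers of its leaves are contractible.
\end{defn}

Thus $\F$ is typical provided that no leaf is a sphere or a projective plane, and every essential loop in a leaf has nontrivial holonomy. The notion matters because of the following result \cite{Ha}.

\begin{thm}[Haefliger]\label{haefliger}
If $\F$ is a typical foliation of $M$, and $\Gamma$ is its holonomy groupoid on a transversal meeting every leaf, then $M$ is homotopy equivalent to the classifying space $\BG$.
\end{thm}

Tsuboi asked which $3$--manifolds have typical foliations, and Calegari \cite{Cal} constructed a $C^1$ example on every closed orientable one. Minimal examples, transversely bi-Lipschitz, were later found on certain Seifert manifolds \cite{GM}. We know of no other proof of the general theorem.

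Calegari makes a page of an open book into a leaf, so that the monodromy can be inserted along it. For this the whole page group must fix a point of the circle, with controlled derivatives. He finds such an action by a Baire category argument in a group of diffeomorphisms. The boundary holonomy then has a fixed point, and spinning it around the binding requires a Pixton action \cite{Pi}, which cannot be $C^2$.

We put only a surgery link into the leaves. To do the surgery in class $C^1$, it is enough that the holonomy of each component have derivative $1$. This weaker requirement can be met inside $PSL(2,\R)$, with elliptic boundary holonomy. Faithfulness is then a trace computation, and the spinning is given by a formula. The proof is complete at theorem~\ref{main}.

Throughout, $M$ is a closed, connected, orientable $3$--manifold, and smooth means $C^\infty$. A $C^r$ foliation is given by foliation charts with $C^r$ transition maps. It suffices to build these on a manifold homeomorphic to $M$, since a $C^1$ manifold can be smoothed and homeomorphic smooth $3$--manifolds are diffeomorphic \cite{Mu}.

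\section{Surgery diagrams}\label{diagrams}

The topological input is the following theorem \cite{Li1,Wa}.

\begin{thm}[Lickorish, Wallace]
The manifold $M$ is obtained by integral surgery on a nonempty link $L\subset S^3$.
\end{thm}

Orient $L$ and draw a diagram $G$ of it in the interior of a disk $D$. By Reidemeister moves, make $G$ a connected $4$--valent graph with at least one vertex. By adding kinks, make every surgery coefficient $+1$ relative to the blackboard framing.

Let $\Sigma\subset D$ be a regular neighborhood of $G$, made of a disk for each vertex and a band for each edge. Put $S^1=\R/\pi\Z$, and call its coordinate $\theta$ the \emph{height}. With $D\times S^1$ an unknotted solid torus, set
\[ N=\Sigma\times S^1\subset D\times S^1\subset S^3 . \]
The complement of $N$ consists of solid tori, one for each face of $G$.

Choose a number $\delta_v\in(0,1)$ for each vertex $v$, so that the $\delta_v$ and $\pi$ are linearly independent over $\Q$. Place $L$ in $\Sigma\times[0,1]$, directly above $G$, so that over the disk at $v$ the lower strand has height $0$ and the upper strand has height $\delta_v$. Give the band of an edge $e$ a lengthwise coordinate $s\in[0,1]$, increasing along $L$. Over this band $L$ has height $z_e(s)$, where $z_e$ is smooth and constant near each end.

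So $M$ is obtained from $N$ by $+1$ surgery on $L$, followed by gluing solid tori to $\partial N$.

\section{Foliations of circle bundles}\label{bundles}

Let $\G$ be a smooth foliation of $N$ transverse to the circle fibers. Its leaves cover $\Sigma$, and lifting loops to the leaves gives an action of $\pi_1(\Sigma)$ on $S^1$. Fix $r$ with $1\le r\le\infty$.

\begin{defn}
The foliation $\G$ is \emph{$r$--adapted} if:
\begin{enumerate}
\item[(A)] no nontrivial element of $\pi_1(\Sigma)$ acts as the identity on a nonempty open interval;
\item[(B)] each component of $\partial\Sigma$ acts by a smooth conjugate of an irrational rotation;
\item[(C)] each component of $L$ lies in a leaf, and its holonomy is tangent to the identity to order $r$.
\end{enumerate}
\end{defn}

\begin{lem}\label{twist}
Suppose $\G$ is $r$--adapted, and let $N'$ be the result of $+1$ surgery on $L\subset N$. Then $N'$ has a $C^r$ foliation, equal to $\G$ near the boundary, whose leaves are homeomorphic to those of $\G$, and in which every essential loop in a leaf has nontrivial holonomy.
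\end{lem}

\begin{proof}
An essential loop in a leaf of $\G$ projects to an essential loop in $\Sigma$. By (A), its holonomy is nontrivial on the lower side. We perform the surgery without changing any lower holonomy.

Near a component $K$ of $L$ choose coordinates $(x,y,z)\in\R/\Z\times[-2,2]\times[-1,1]$ such that $K=\{y=z=0\}$, the annulus $\{z=0\}$ lies in a leaf, and $\partial_z$ points up the fibers. Let $A=\{|y|\le1,\ z=0\}$. This annulus is transverse to the fibers, so it gives the blackboard framing. Let $\chi$ be a smooth function equal to $0$ for $y\le-1$ and to $1$ for $y\ge1$. Cut along $A$, and glue the lower copy to the upper copy by the Dehn twist
\[ \tau(x,y)=(x+\chi(y),y). \]
This replaces the meridian of $K$ by the meridian plus or minus the longitude. Reversing $y$ if necessary, it is $+1$ surgery.

The leaves of $\G$ reassemble to leaves in the new manifold, which we identify with the old ones using the lower copy of $A$. The lower holonomy of a loop is computed in an arbitrarily thin vertical strip strictly beneath it. Such a strip misses $A$, because $A$ is a compact part of a leaf. So lower holonomy is unchanged.

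It remains to give $C^r$ charts. Let $X$ be the vector field tangent to $\G$ with $dx(X)=1$ and $dy(X)=0$, and let $\Phi$ move each point along $X$ for time $\chi(y)$. On $U=\{|y|<2,\ |z|<\epsilon\}$, with $\epsilon$ small, $\Phi$ is an embedding which preserves $\G$ and extends $\tau$. Define $\Psi$ on $U$ to be the inclusion for $z\le0$ and $\Phi$ for $z>0$. By the choice of gluing, $\Psi$ maps $U$ homeomorphically onto a neighborhood of $A$ in the new manifold. Use $\Psi$ to transport the foliation charts of $U$, and keep the old charts on $N\setminus A$.

The change of coordinates is $\Psi|_{U\setminus A}$, which is smooth except along $\{y>1,\ z=0\}$. There it is the identity for $z\le0$ and
\[ (x,y,z)\mapsto(x,y,h_{x,y}(z))\quad\text{for } z\ge0, \]
where $h_{x,y}$ is the holonomy once around $K$, based at $(x,y)$. By (C), the function $h_{x,y}(z)-z$ and its partial derivatives of order at most $r$ vanish along $z=0$. So the change of coordinates is a $C^r$ diffeomorphism. Do this for each component of $L$, using disjoint neighborhoods.
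\end{proof}

The next lemma is the usual spinning construction. Let $V$ be a solid torus, with polar coordinates $(u,\varphi)$, $u\le2$, on the meridian disk and angle $\psi$ along the core.

\begin{lem}\label{spin}
Let $\omega=a\,d\varphi+b\,d\psi$, with $a,b$ linearly independent over $\Q$. There is a smooth foliation of $V$, defined by $\omega$ near $\partial V$, whose leaves are planes, one torus with injective holonomy, and half-planes $\ell\times(1,2]$, one for each leaf $\ell$ of $\omega$ on $\partial V$.
\end{lem}

\begin{proof}
Take smooth functions $f,g$ on $[0,2]$, with $f=1$ and $g=0$ near both ends, such that $g(1)=1$ and $f$ vanishes only at $1$, to infinite order. The form
\[ \Omega=\begin{cases} f(u)\,d\psi+g(u)\,du & u\le1,\\ f(u)\,\omega+g(u)\,du & u\ge1\end{cases} \]
is smooth and nonsingular. It is integrable, since $\Omega/f$ is closed off the torus $T=\{u=1\}$, and $T$ is a leaf. The leaves inside $T$ are graphs over the open unit disk. Each leaf outside $T$ meets each torus $\{u=\text{const}\}$ in one leaf of $\omega$, so it is a half-plane as stated.

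The outer holonomy of a loop $\gamma\subset T$ is the flow of $-(f/g)\partial_u$ for time $\int_\gamma\omega$. If $\gamma$ is essential this time is nonzero, so the holonomy is nontrivial.
\end{proof}

\begin{thm}\label{reduction}
If $N$ has an $r$--adapted foliation, then $M$ has a typical $C^r$ foliation.
\end{thm}

\begin{proof}
Foliate $N'$ by lemma~\ref{twist}. By (B), each boundary torus has smooth coordinates in which the induced foliation is linear and irrational. Since the leaves are transverse to the boundary, the foliation is a product on a collar. A Dehn filling depends only on its slope, so we may obtain $M$ by attaching the solid tori along linear maps. Foliate them by lemma~\ref{spin}.

The leaves of $N'$ merely acquire open collars along their boundary lines. This makes them noncompact, and changes neither their fundamental groups nor their holonomy. The other leaves are planes, and tori with injective holonomy. Hence every holonomy cover is a plane.
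\end{proof}

\section{Finding faithful representations}\label{faithful}

Regard $\theta\in S^1$ as the line through $(\cos\theta,\sin\theta)$, so that $PSL(2,\R)$ acts on $S^1$. Put
\[ R_\alpha=\begin{pmatrix}\cos\alpha&-\sin\alpha\\ \sin\alpha&\cos\alpha\end{pmatrix},\qquad P_t=\begin{pmatrix}1&t\\0&1\end{pmatrix}. \]
Then $R_\alpha$ adds $\alpha$ to $\theta$. In the coordinate $w=\tan\theta$ we have $P_t(w)=w/(1+tw)$, so $P_t$ fixes $0$ with derivative $1$.

Fix a smooth $\beta:[0,1]\to[0,1]$ equal to $0$ near $0$ and to $1$ near $1$. For $t\in\R$ define a foliation $\G_t$ of $N$ as follows. Over the vertex disks the leaves have constant height. Over the band of an edge $e$ they are the graphs
\begin{equation}\label{band}
\theta=R_{z_e(s)}\,P_{t\beta(s)}\,R_{-z_e(0)}(\theta_0),\qquad \theta_0\in S^1 .
\end{equation}
These are level near the ends of the band, so $\G_t$ is smooth. Taking $\theta_0=z_e(0)$ shows that each component of $L$ lies in a leaf. Transport along $e$ is $R_{z_e(1)}P_tR_{-z_e(0)}$, so we obtain a representation $\rho_t:\pi_1(\Sigma)\to PSL(2,\R)$.

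A nontrivial conjugacy class in $\pi_1(\Sigma)$ is represented by a cyclically reduced edge loop $\gamma$ in $G$. At each vertex $v$ that it passes, $\gamma$ either goes straight or turns. If it goes straight, it stays on one strand of $L$, and the two adjacent rotations cancel. If it turns, it changes strands, and they combine to $R_{\pm\delta_v}$. Between turns, $\gamma$ follows $L$ in a single direction. So if $\gamma$ never turns, $\rho_t(\gamma)$ is conjugate to $P_{nt}$ for a nonzero integer $n$. If it turns $k\ge1$ times, $\rho_t(\gamma)$ is conjugate to
\begin{equation}\label{word}
R_{\alpha_k}P_{n_kt}\cdots R_{\alpha_1}P_{n_1t},
\end{equation}
where each $n_i$ is a nonzero integer and each $\alpha_i$ is one of the $\pm\delta_v$.

\begin{lem}\label{injective}
The representation $\rho_t$ is faithful for all but countably many $t$.
\end{lem}

\begin{proof}
The matrix $P_{nt}$ is nontrivial for $t\ne0$. For the words \eqref{word}, note that
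\[ R_\alpha P_{nt}=R_\alpha+nt\begin{pmatrix}0&\cos\alpha\\0&\sin\alpha\end{pmatrix}. \]
So the trace of \eqref{word} is a polynomial in $t$ with leading term $t^k\prod_i n_i\sin\alpha_i\neq0$. It equals $\pm2$ for only finitely many $t$, and there are countably many $\gamma$.
\end{proof}

\begin{lem}\label{elliptic}
For small $t$, every component of $\partial\Sigma$ has elliptic image under $\rho_t$.
\end{lem}

\begin{proof}
A component of $\partial\Sigma$ runs around a face of $G$, turning at every corner. When $t=0$, the product \eqref{word} is the rotation by $\sum\alpha_i$. With the boundary orientation on $\partial\Sigma$, the four corners at a vertex $v$ contribute $\delta_v,-\delta_v,\delta_v,-\delta_v$ in cyclic order. Adjacent corners have different colors in a checkerboard coloring of the faces, so no face receives both signs. Hence $\sum\alpha_i$ is a nontrivial integer combination of the $\delta_v$, and is not in $\pi\Z$. The trace therefore lies in $(-2,2)$ for $t=0$, and so for small $t$.
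\end{proof}

\begin{thm}[Calegari]\label{main}
Every closed orientable $3$--manifold has a typical $C^1$ foliation of codimension one.
\end{thm}

\begin{proof}
Choose $t$ satisfying lemmas~\ref{injective} and~\ref{elliptic}. A nontrivial element of $PSL(2,\R)$ fixes at most two points of $S^1$, which gives (A). The boundary elements are elliptic, and have infinite order because $\rho_t$ is faithful and $\pi_1(\Sigma)$ is free. So they are conjugate in $PSL(2,\R)$ to irrational rotations, which gives (B). The holonomy of a component of $L$ with $n$ edges is the germ of $P_{nt}$ at $0$, which gives (C) with $r=1$. Thus $\G_t$ is $1$--adapted, and theorem~\ref{reduction} applies.
\end{proof}

\begin{cor}
Every closed orientable $3$--manifold is homotopy equivalent to $\BG$ for a groupoid $\Gamma$ of germs of $C^1$ diffeomorphisms of $\R$.
\end{cor}

\begin{proof}
Combine theorems~\ref{main} and~\ref{haefliger}.
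\end{proof}

\section{Flat holonomy}\label{flat}

The foliation just built fails to be smooth only because $P_t$ is tangent to the identity merely to first order. Here we replace $P_t$ by diffeomorphisms which are \emph{flat} at $0$, meaning tangent to the identity there to infinite order. Having left $PSL(2,\R)$, we need two further results: one from \cite{He}, and the multijet transversality theorem \cite[II.4.13]{GG}.

\begin{thm}[Herman]\label{herman}
There is a full measure set $\mathcal A$ of irrational rotation numbers such that every smooth orientation preserving circle diffeomorphism with rotation number in $\mathcal A$ is smoothly conjugate to a rotation.
\end{thm}

\begin{thm}[Thom, Mather]\label{multijet}
Let $Y$ be a closed manifold, $Y^{(k)}$ the space of $k$--tuples of distinct points, and $J$ the manifold of $k$--tuples of $m$--jets of real functions at distinct points of $Y$. For any submanifold $W\subset J$, the functions whose multijet $Y^{(k)}\to J$ is transverse to $W$ form a residual subset of $C^\infty(Y)$.
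\end{thm}

For a circle diffeomorphism $f$, let $[f]_p$ be the germ at $0$ of $x\mapsto f(p+x)-f(p)$. Then $[fg]_p=[f]_{g(p)}[g]_p$, and $[R_\alpha]_p=\id$.

\begin{lem}\label{generic}
Let $E$ be a finite set. There are smooth diffeomorphisms $f_e$ of $S^1$, $e\in E$, fixing $0$ and flat there, such that
\[ [f_{e_k}]_{p_k}^{\pm1}\cdots[f_{e_1}]_{p_1}^{\pm1}\ne\id \]
for all $k\ge1$, all signs, and all distinct pairs $(e_j,p_j)\in E\times(S^1\setminus0)$.
\end{lem}

\begin{proof}
Fix a smooth function $b$ on $S^1$ which vanishes only at $0$, to infinite order. For a smooth function $\xi$ on $Y=E\times S^1$ put $f_e(\theta)=\theta+b(\theta)\xi(e,\theta)$. For $\xi$ near $0$ these are diffeomorphisms, flat at $0$.

Fix $k$ and the signs, and take $m=k+1$. Consider the open subset of $J$ where all $p_j\ne0$ and $f_{e_j}'(p_j)>0$. On it, the $m$--jet of the displayed product defines a smooth map to the $m$--dimensional Lie group of $m$--jets of increasing germs fixing $0$. This map is a submersion: since $b(p_1)\ne0$, one factor can be varied freely while the others stay fixed. So the preimage $W$ of the identity has codimension $k+1>\dim Y^{(k)}$, and a multijet transverse to $W$ misses it. Choose $\xi$ near $0$ in all of the countably many residual sets given by theorem~\ref{multijet}.
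\end{proof}

\begin{thm}
Every closed orientable $3$--manifold has a typical $C^\infty$ foliation of codimension one. It is therefore a $\BG$ for a groupoid $\Gamma$ of germs of $C^\infty$ diffeomorphisms of $\R$.
\end{thm}

\begin{proof}
For each face $F$ of $G$, subdivide an edge bordering $F$ by a new vertex $v_F$, using different vertices for different faces. Let $E$ be the set of edges of the subdivided graph. Attach a small loop $c_F$ at $v_F$, lying in $F$. Let $\Sigma$ now be a regular neighborhood of this larger connected plane graph, with $L$ at constant height over each new vertex disk. The complement of $N=\Sigma\times S^1$ is still a union of solid tori, and section~\ref{bundles} applies unchanged.

Take $f_e$ from lemma~\ref{generic}. Foliate $N$ as in section~\ref{faithful}, but replace $P_{t\beta(s)}$ in \eqref{band} by $(1-\beta(s))\,\id+\beta(s)f_e$, the interpolation being taken on $[0,\pi]$. Over the band of $c_F$ use the graphs $\theta=\theta_0+\beta(s)\sigma_F$, with $\sigma_F$ to be chosen. The holonomy of a component of $L$ is a product of germs of the $f_e$ at $0$, so (C) holds with $r=\infty$.

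Each face $F$ now contains two components of $\partial\Sigma$. Suitably oriented, they act by $R_{\sigma_F}$ and $R_{\sigma_F}h_F$, where $h_F$ is transport around the original face and involves none of the $\sigma$'s. The rotation number of $R_\sigma h_F$ is a continuous degree one function of $\sigma\in S^1$, so it lies in $\mathcal A$ for uncountably many $\sigma$. Choose such a $\sigma_F$ outside $\pi\Q$. Then (B) holds by theorem~\ref{herman}.

Suppose (A) fails. Among nonempty reduced closed edge paths, based at any vertex, take a shortest one $\gamma$ which acts as the identity on some open interval $I$. It must use an edge of $E$, since otherwise it is a power of a single $c_F$ and acts by a nontrivial rotation.

By minimality, each shorter nonempty closed subpath of $\gamma$ acts with a nowhere dense set of fixed points. So for $\theta\in I$ outside a nowhere dense set, the lift of $\gamma$ to the leaf through $\theta$ repeats no vertex before it closes up. Being reduced, it repeats no edge either. Excluding finitely many more $\theta$, no edge of this lift lies in $L$.

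The lifts of an edge $e\in E$ are indexed by the point $p$ at which $f_e$ is evaluated, and $p=0$ is the lift lying in $L$. So $[\gamma]_\theta$, the translated germ of the action of $\gamma$, is a nonempty product of germs $[f_e]_p^{\pm1}$ with distinct pairs $(e,p)$ and $p\ne0$; the rotations contribute nothing. By lemma~\ref{generic} this is not the identity, a contradiction.

The foliation is therefore $\infty$--adapted, and theorems~\ref{reduction} and~\ref{haefliger} finish the proof.
\end{proof}

\end{document}
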